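\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
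\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ee}{\varepsilon}

\title[The Maxwell--Schr\"odinger system on compact surfaces]{Uniqueness of finite energy weak solutions for the Maxwell--Schr\"odinger and Maxwell--Pauli systems on compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Maxwell--Schr\"odinger system describes a charged quantum particle interacting with its own electromagnetic field. We prove that its finite energy weak solutions are unique on every smooth compact oriented surface, either closed or bounded by perfectly conducting walls. This covers the flat torus and all smooth bounded planar domains, and the Pauli spin coupling may be included. No energy inequality, smallness or additional space-time bound is assumed. Global well-posedness in the energy space and conservation of energy follow. We estimate the difference of two solutions below the energy level and close the estimate by an argument of Osgood type. The main difficulty is that the local smoothing effect used in Euclidean space is not available. We replace it by a bilinear estimate with only a logarithmic loss, obtained by pairing the local conservation of charge with Poynting's theorem.
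\end{abstract}

\maketitle

\noindent{\bf Keywords.} Maxwell--Schr\"odinger system, Maxwell--Pauli system, weak solution, uniqueness, bilinear estimate, Osgood condition.

\medskip
\noindent{\bf AMS subject classification.} 35A02, 35D30, 35Q40, 35Q55, 35Q61, 58J45.

\section{Introduction}

A charged quantum particle creates an electromagnetic field, and this field acts back on the particle. If the particle is non-relativistic and the field is treated classically, one obtains the Maxwell--Schr\"odinger system, or the Maxwell--Pauli system when spin is retained. The study of the Cauchy problem began with Nakamitsu and Tsutsumi \cite{NT}. Much of the later work asks whether the equations define a flow on the states of finite energy, see for instance \cite{BT,GNS,Kieffer,NW,Wada}. This paper concerns that question for a particle confined to a compact two dimensional region.

\subsection{The PDE system}
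Let $(M,g)$ be a smooth, compact, connected, oriented Riemannian surface. Its boundary is smooth and may be empty. For a vector field $X$ we write $\curl X=*\mathrm{d}X^\flat$, and $\curl^*$ denotes the formal adjoint. In the Euclidean case, $\curl X=\partial_1X_2-\partial_2X_1$ and $\curl^*f=(\partial_2f,-\partial_1f)$. In general, $|\curl^*f|=|\nabla f|$ and $\curl\curl^*=-\Delta$. In the Coulomb gauge the system reads
\begin{equation}\label{MS}
\left\{
\begin{aligned}
&i\partial_t\psi=-D_A^2\psi-(\curl A)\Gamma\psi+(\phi+U+\kappa|\psi|^2)\psi,\\
&\partial_t^2A+\curl^*\curl A+\nabla\partial_t\phi=2\im(\psi^*D_A\psi)+\curl^*(\psi^*\Gamma\psi),\\
&-\Delta\phi=|\psi|^2-\bar\rho,\qquad \Div A=0,\\
&\psi=0,\qquad A_{\mathrm{tan}}=0,\qquad \phi=0\qquad\text{on }\partial M .
\end{aligned}
\right.
\end{equation}
The wave function $\psi$ takes values in $\CC^n$, and $\psi^*$ is its conjugate transpose. The real vector field $A$ and the real function $\phi$ are the electromagnetic potentials. The covariant derivative is
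\[
D_A=\nabla-i\bA,\qquad \bA=A+A^{\mathrm e},
\]
where $A^{\mathrm e}$ is a given smooth, real, time independent vector field. The conditions on $\phi$ and on the tangential component $A_{\mathrm{tan}}$ describe a perfectly conducting wall. If $\partial M\neq\emptyset$ we take $\bar\rho=0$. If $\partial M=\emptyset$, then $\bar\rho$ is the mean of $|\psi|^2$ and $\phi$ has mean zero. In both cases $\phi$ is determined by $\psi$.

Throughout the paper we assume that
\begin{equation}\label{coeff}
\Gamma=\Gamma^*\in\CC^{n\times n},\quad \|\Gamma\|_{\mathrm{op}}\le1,\qquad U=U^*\in L^\infty(M;\CC^{n\times n}),\qquad \kappa\ge0 .
\end{equation}
The Maxwell--Schr\"odinger system is the case $n=1$, $\Gamma=0$, $\kappa=0$. The planar Maxwell--Pauli system is the case $n=2$, $\Gamma=\mathrm{diag}(1,-1)$, $\kappa=0$, the coupling of the spin to the external field being included in $U$. Smooth solutions conserve the charge $\|\psi\|_{L^2}^2$ and the energy
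\begin{equation}\label{energy}
\cE=\int_M\Big(|D_A\psi|^2-(\curl A)\psi^*\Gamma\psi+\psi^*U\psi+\frac\kappa2|\psi|^4+\frac12|\nabla\phi|^2+\frac12|\partial_tA|^2+\frac12|\curl A|^2\Big).
\end{equation}

\subsection{Overview of related literature}
Most of the known results concern Euclidean space. Smooth solutions were constructed in \cite{NT}, globally in time in dimensions one and two. Guo, Nakamitsu and Strauss \cite{GNS} obtained global weak solutions of finite energy by compactness, without uniqueness. Nakamura and Wada \cite{NW} proved global well-posedness in $\RR^3$ above the energy level. Well-posedness in the energy space was then established by Bejenaru and Tataru \cite{BT} in $\RR^3$ and by Wada \cite{Wada} in $\RR^2$. Both proofs use local smoothing estimates for the magnetic Schr\"odinger equation. For the Maxwell--Pauli equations in $\RR^3$, global weak solutions were constructed by Kieffer \cite{Kieffer}.

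Less is known for a confined particle. Ma, Cao, Huang and Lin \cite{MCHL} proved the existence of global weak solutions in smooth bounded domains. Komech \cite{Komech} derived energy bounds for a damped and driven version of the system in a three dimensional conducting cavity. To our knowledge, uniqueness in the energy class has remained open on compact surfaces, including the flat torus and the disc.

The Euclidean proofs do not carry over directly. Local smoothing gains half a derivative because fast particles leave every bounded set, and this gain fails in the presence of trapped geodesics \cite{Doi}. The Strichartz estimates on a general compact manifold lose derivatives \cite{BGT}, and the known losses are larger when there is a boundary \cite{Anton,BSS}. Such losses are acceptable for semilinear equations, but the magnetic coupling in \eqref{MS} contains a derivative of $\psi$. For the cubic Schr\"odinger equation in three dimensional domains, Planchon \cite{Planchon} worked instead with the bilinear virial identities of Planchon and Vega \cite{PV}, combined with a trace inequality on short time intervals. This is the earlier work closest to our bilinear estimate.

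\subsection{Goal of this paper}
We prove that weak solutions of \eqref{MS} are unique under the sole assumption that their energy norm is bounded (Theorem \ref{thm:uniq}). We deduce that the system is globally well-posed in the energy space (Corollary \ref{cor:gwp}).

Let us describe the difficulty. As in \cite{BT}, we measure the difference $v$ of two wave functions in $L^2$ and the difference $a$ of the vector potentials in $H^{1/2}$. The time derivative of these norms contains terms such as
\begin{equation}\label{model}
\int_M v^*(a\cdot\nabla)\psi,\qquad \psi\in H^1 .
\end{equation}
At a fixed time, H\"older's inequality requires $a\in L^\infty$, so half a derivative is missing. Moreover, when $v$ and $\psi$ have the same large frequency and $a$ has a small one, no positive power of the large frequency may be lost.

We recover the missing half derivative by integrating in time. A Schr\"odinger wave of frequency $\lambda$ moves at speed comparable to $\lambda$, while electromagnetic energy moves at speed at most one. The particle therefore crosses quickly any thin strip in which the field is concentrated. As a result, one only has to take the supremum of $a$ in one space direction. This costs half a derivative and a logarithm, and the logarithm is small enough for an Osgood argument.

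\subsection{Plan of the paper}
Section \ref{sec:main} states the results and reduces them to Proposition \ref{prop:main}. Section \ref{sec:prelim} introduces the two dyadic decompositions that we use. The bilinear estimate is proved in Section \ref{sec:bil}. Sections \ref{sec:T1}--\ref{sec:T3} contain the three estimates of Proposition \ref{prop:main}, the last of which concerns the spin. The identity for the difference of two solutions and the existence theorem are proved in the appendices.

\section{Main Result}\label{sec:main}

We write $\|\cdot\|$ for the $L^2$ norm in the space variable. If $\partial M=\emptyset$, then $H_0^1=H^1$ and all boundary conditions are void. The spaces of real vector fields
\[
\HH=\{X\in L^2:\ \Div X=0\text{ in the interior of }M\},\qquad
\VV=\{X\in\HH\cap H^1:\ X_{\mathrm{tan}}=0\text{ on }\partial M\}
\]
carry the $L^2$ and the $H^1$ norm, respectively. The energy space is
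\[
\cX=H_0^1(M;\CC^n)\times\VV\times\HH .
\]
Let $S\ge0$ be the self-adjoint operator on $\HH$ associated with the form $\|\curl X\|^2$ on $\VV$, and let $\Omega=(1+S)^{1/2}$. Their properties are recalled in Section \ref{sec:maxwell}.

\subsection{Statement of the main result}

\begin{definition}[Weak solutions]\label{def:weak}
Let $I$ be a compact interval. A weak solution of \eqref{MS} on $I$ is a pair $(\psi,A)$ such that
\[
\cU:=(\psi,A,\partial_tA)\in L^\infty(I;\cX),
\]
the first equation of \eqref{MS} holds in the sense of distributions, and for every $X\in\VV$
\begin{equation}\label{weakA}
\frac{\mathrm{d}^2}{\mathrm{d}t^2}\int_MA\cdot X+\int_M\curl A\,\curl X=\langle\cJ(\psi,A),X\rangle:=\int_M\big(2\im(\psi^*D_A\psi)\cdot X+\psi^*\Gamma\psi\,\curl X\big)
\end{equation}
in the sense of distributions in time. A global weak solution is a weak solution on every compact interval.
\end{definition}

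The equations give $\partial_t\psi\in L^\infty(I;H^{-1})$ and $\partial_t^2A\in L^\infty(I;\VV')$. Hence $\cU$ has a representative that is weakly continuous in $\cX$, and we always use it. The definition requires neither an energy inequality nor strong continuity.

The existence of weak solutions follows from a standard compactness argument, cf.\ \cite{GNS,Kieffer,MCHL}. Since our setting is slightly different, we give the proof in Appendix \ref{app:exist}.

\begin{theorem}[Existence of weak solutions]\label{thm:exist}
For every $\cU_0\in\cX$ there is a global weak solution with $\cU(0)=\cU_0$ such that $\|\psi(t)\|=\|\psi(0)\|$ and $\cE(\cU(t))\le\cE(\cU_0)$ for all $t\in\RR$. On $[-T,T]$, the norm $\|\cU(t)\|_\cX$ is bounded in terms of $T$ and an upper bound for $\|\cU_0\|_\cX$.
\end{theorem}

Our main result is the following.

\begin{theorem}[Uniqueness of weak solutions]\label{thm:uniq}
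Let $(\psi_1,A_1)$ and $(\psi_2,A_2)$ be weak solutions of \eqref{MS} on $[0,T]$. If $\cU_1(0)=\cU_2(0)$, then $\cU_1=\cU_2$ on $[0,T]$.

More generally, suppose that $\|\cU_j\|_{L^\infty(0,T;\cX)}\le R$ for $j=1,2$, and set
\begin{equation}\label{Phi}
\Phi(t)=\|(\psi_1-\psi_2)(t)\|^2+\|\Omega^{1/2}(A_1-A_2)(t)\|^2+\|\Omega^{-1/2}\partial_t(A_1-A_2)(t)\|^2 .
\end{equation}
There are $\gamma\in(0,1)$ and $C>0$, depending only on $R$, $T$, $M$ and the coefficients of the system, such that
\begin{equation}\label{holder}
\sup_{0\le t\le T}\Phi(t)\le C\,\Phi(0)^\gamma .
\end{equation}
If $\kappa=0$, then \eqref{holder} holds for every $\gamma\in(0,1)$, with $C$ depending also on $\gamma$.
\end{theorem}

\begin{corollary}[Global well-posedness]\label{cor:gwp}
For every $\cU_0\in\cX$ there is exactly one global weak solution with $\cU(0)=\cU_0$. It belongs to $C(\RR;\cX)$ and conserves charge and energy. For every $T>0$, the map $\cU_0\mapsto\cU$ is continuous from $\cX$ to $C([-T,T];\cX)$.
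\end{corollary}

\begin{remark}
No assumption is made on the curvature or the topology of $M$, on its geodesic flow, or on the convexity of $\partial M$. We do not treat non-smooth boundaries or three dimensional regions, and we do not know whether $\gamma=1$ is allowed in \eqref{holder}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:uniq}: outline and key idea}
From now on we fix two weak solutions as in Theorem \ref{thm:uniq}. Constants, including those implicit in $\lesssim$, may depend on $R$, on $M$ and on the coefficients of the system. They never depend on frequencies or on the integer $N$ below. Set
\[
v=\psi_1-\psi_2,\qquad \Psi=\psi_1+\psi_2,\qquad a=A_1-A_2,\qquad b=\Omega^{-1}\partial_ta,\qquad z=a+ib .
\]
The fields $a$ and $b$ are real and bounded in $\VV$, and $\Phi=\|v\|^2+\|\Omega^{1/2}z\|^2$. We also write
\[
\Phi_*(t)=\sup_{0\le s\le t}\Phi(s).
\]
In Appendix \ref{app:id} we show that
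\begin{equation}\label{zeq}
\partial_tz+i\Omega z=i\Omega^{-1}(a+\delta\cJ),
\end{equation}
where $\delta\cJ=\cJ(\psi_1,A_1)-\cJ(\psi_2,A_2)$ acts on $X\in\VV$ by
\begin{equation}\label{dJ}
\langle\delta\cJ,X\rangle=2\im\int_Mv^*(X\cdot\nabla)\Psi+\re\int_M(\curl X)\,v^*\Gamma\Psi-2\int_MX\cdot\big(a|\psi_1|^2+\bA_2\re(v^*\Psi)\big).
\end{equation}
We also derive there the identity
\begin{equation}\label{identity}
\Phi(t)=\Phi(0)+\int_0^t\big(\cT_1+\cT_2+\cT_3\big)\dd s,
\end{equation}
in which the lower order terms, the magnetic terms and the spin terms are, respectively,
\begin{align}
\cT_1&=\im\int_M\big(a\cdot(\bA_1+\bA_2)+\phi_1-\phi_2+\kappa\re(v^*\Psi)\big)v^*\Psi\notag\\
&\qquad-4\int_Mb\cdot\big(a|\psi_1|^2+\bA_2\re(v^*\Psi)\big)+2\int_Ma\cdot b,\label{T1}\\
\cT_2&=2\re\int_Mv^*(a\cdot\nabla)\Psi+4\im\int_Mv^*(b\cdot\nabla)\Psi,\label{T2}\\
\cT_3&=-\im\int_M(\curl a)\,v^*\Gamma\Psi+2\re\int_M(\curl b)\,v^*\Gamma\Psi.\label{T3}
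\end{align}
We split these terms at a frequency $2^N$. The high frequencies are exponentially small in $N$, because the solutions are more regular than the norm \eqref{Phi}. The low frequencies cost a power of $N$, and the whole point is that this power does not exceed one.

\begin{prop}\label{prop:main}
For every $\ee\in(0,1)$ there is $C_\ee>0$ such that, for all integers $N\ge4$ and all $0\le t\le\min\{T,1\}$,
\begin{align}
\Big|\int_0^t\cT_1\dd s\Big|&\le C(1+\kappa N)\int_0^t\Phi\dd s+C2^{-N/2},\label{estT1}\\
\Big|\int_0^t\cT_2\dd s\Big|&\le \ee\Phi_*(t)+C_\ee N^{3/4}\int_0^t\Phi\dd s+C2^{-N/2},\label{estT2}\\
\Big|\int_0^t\cT_3\dd s\Big|&\le \ee\Phi_*(t)+C_\ee N^{3/4}\int_0^t\Phi\dd s+C2^{-N/2}.\label{estT3}
\end{align}
\end{prop}

The proof occupies Sections \ref{sec:prelim}--\ref{sec:T3}. We first deduce the main results from it.

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Insert Proposition \ref{prop:main} with $\ee=1/4$ into \eqref{identity}. The resulting upper bound is nondecreasing in $t$, so it also bounds $\Phi_*(t)$. After absorbing $\Phi_*(t)/2$ we obtain
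\begin{equation}\label{osgood}
\Phi_*(t)\le2\Phi(0)+C2^{-N/2}+C(N^{3/4}+\kappa N)\int_0^t\Phi_*\dd s .
\end{equation}
By Gronwall's lemma,
\[
\Phi_*(t)\le C\big(\Phi(0)+2^{-N/2}\big)\exp\big(C(N^{3/4}+\kappa N)t\big).
\]
Fix $\gamma_0\in(0,1)$. There is $t_0\in(0,1]$, equal to $1$ if $\kappa=0$, such that the exponential is at most $C_{\gamma_0}2^{(1-\gamma_0)N/2}$ for all $N$ and all $t\le t_0$. If $\Phi(0)=0$, we let $N\to\infty$. Otherwise we take the least $N\ge4$ with $2^{-N/2}\le\Phi(0)$, and then $2^{N/2}\lesssim1/\Phi(0)$ because $\Phi(0)\lesssim1$. In both cases
\[
\Phi_*(t)\le C_{\gamma_0}\Phi(0)^{\gamma_0},\qquad 0\le t\le\min\{T,t_0\}.
\]
The system is autonomous and the bound $R$ holds at every time. We may therefore repeat this estimate $k=\lceil T/t_0\rceil$ times, which gives \eqref{holder} with $\gamma=\gamma_0^k$. If $\kappa=0$, then $k$ does not depend on $\gamma_0$, so every $\gamma\in(0,1)$ is reached.
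\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gwp}]
The map $(\psi,A)(t)\mapsto(\overline\psi,-A)(-t)$ sends weak solutions to weak solutions of the system with coefficients $(-A^{\mathrm e},-\overline\Gamma,\overline U,\kappa)$. These again satisfy \eqref{coeff}, so Theorem \ref{thm:uniq} also holds backward in time.

Let $\cU$ be the solution given by Theorem \ref{thm:exist}, and apply that theorem again with data $\cU(t_1)$ at a time $t_1$. The two solutions coincide. Hence $\cE(\cU_0)\le\cE(\cU(t_1))\le\cE(\cU_0)$, and the energy is conserved.

By the compactness of the embeddings $H^1\subset L^p$, $p<\infty$,
\begin{equation}\label{split}
\cE-\Big(\|\psi\|_{H^1}^2+\frac12\|\Omega A\|^2+\frac12\|\partial_tA\|^2\Big)\quad\text{is sequentially weakly continuous on }\cX .
\end{equation}
The expression in parentheses is the square of an equivalent Hilbert norm on $\cX$. Thus weak convergence in $\cX$ together with convergence of $\cE$ implies strong convergence. In particular $\cU\in C(\RR;\cX)$.

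Finally, let $\cU_j(0)\to\cU_0$ in $\cX$ and $t_j\to t$ in $[-T,T]$. The solutions $\cU_j$ are uniformly bounded by Theorem \ref{thm:exist}, so \eqref{holder} gives $\cU_j(t_j)\rightharpoonup\cU(t)$. The energies converge, and hence $\cU_j(t_j)\to\cU(t)$ in $\cX$. This proves uniform convergence on $[-T,T]$.
\end{proof}

\begin{remark}
We comment on the ingredients of the proof and their origin.

(1) The family of inequalities \eqref{osgood} is a linearized form of an Osgood inequality, with modulus $r|\log r|^{3/4}+\kappa r|\log r|$ near $r=0$. Arguments of this kind go back to Yudovich \cite{Yudovich}, and to Vladimirov \cite{Vladimirov} and Ogawa \cite{Ogawa} for Schr\"odinger equations. We use the form in which the difference is measured below the energy level and split at a frequency determined by its own size, as De Anna and Wu \cite{DW} do for a liquid crystal system.

(2) Lemma \ref{lem:flux} is an interaction estimate of the type used in \cite{PV,Planchon}. Frequency localized density-flux identities are also central in \cite{IT}. Here one of the two densities is the energy density of an electromagnetic wave. Only one derivative of the metric is needed, so the boundary can be removed by reflection, as in \cite{Anton,BSS}.

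(3) The spin terms require in addition a normal form, in the sense of Shatah \cite{Shatah}. A reader interested only in $\Gamma=0$ may skip Section \ref{sec:T3}.
\end{remark}

\section{Preliminaries: Dyadic Decompositions on a Compact Surface}\label{sec:prelim}

The letters $\lambda,\mu,\nu$ denote dyadic numbers $1,2,4,\dots$, and $\Lambda=2^N$. We use the embeddings $H^{1/2}\subset L^4$ and $W^{1,5/2}\subset L^\infty$, and the standard two dimensional inequalities
\begin{equation}\label{sob}
\|f\|_{L^p}\lesssim\sqrt p\,\|f\|_{H^1}\quad(2\le p<\infty),\qquad
\|f\|_{L^4}^2\lesssim\|f\|\|f\|_{H^1},\qquad
\|f\|_{L^\infty}^2\lesssim\|f\|\|f\|_{H^2}.
\end{equation}

\subsection{Spectral decomposition of the field}\label{sec:maxwell}
We recall two classical facts, see \cite{Schwarz} or \cite[Chapter 5]{Taylor}. For $X\in\VV$ and $f\in W^{1,4/3}$, Green's formula reads
\begin{equation}\label{green}
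\int_Mf\curl X=\int_MX\cdot\curl^*f .
\end{equation}
If $X\in\VV$ and $\curl X\in H^k$ for an integer $k\ge0$, then $X\in H^{k+1}$ and
\begin{equation}\label{gaffney}
\|X\|_{H^{k+1}}\le C_k\big(\|X\|+\|\curl X\|_{H^k}\big).
\end{equation}

The orthogonal projection onto $\HH$ of a smooth field $Z$ supported in the interior of $M$ is $Z-\nabla f$, where $f\in H_0^1$ solves $\Delta f=\Div Z$. This projection belongs to $\VV$ and has the same curl as $Z$. It follows that $\VV$ is dense in $\HH$ and that $SX=\curl^*\curl X$ for $X\in D(S)$. By \eqref{gaffney}, $S$ has compact resolvent, its eigenfields are smooth up to the boundary, and $D(\Omega)=\VV$ with equivalent norms. Interpolation gives $D(\Omega^{1/2})\subset H^{1/2}\subset L^4$. In particular,
\begin{equation}\label{L4}
\|a\|_{L^4}+\|b\|_{L^4}\lesssim\Phi^{1/2}.
\end{equation}

Let $E_\mu$ be the complex span of the eigenfields of $\Omega$ with eigenvalues in $[\mu,2\mu)$. We write $X_\mu$ for the spectral projection of $X$ onto $E_\mu$, and we set $X_{\le\Lambda}=\sum_{\mu\le\Lambda}X_\mu$ and $X_{>\Lambda}=X-X_{\le\Lambda}$. Then
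\begin{equation}\label{tailX}
\|X_{>\Lambda}\|_{L^4}\lesssim\Lambda^{-1/2}\|X\|_{H^1},\qquad X\in\VV .
\end{equation}
Iterating \eqref{gaffney} gives $\|Y\|_{H^k}\le C_k\mu^k\|Y\|$ for $Y\in E_\mu$. With the last inequality of \eqref{sob} we obtain the Bernstein inequalities
\begin{equation}\label{bern}
\|Y\|_{W^{k,q}}\le C_k\,\mu^{k+1-2/q}\|Y\|,\qquad Y\in E_\mu,\quad 2\le q\le\infty .
\end{equation}
To $Y\in E_\mu$ we associate the energy density
\[
e[Y]=|Y|^2+|\curl\Omega^{-1}Y|^2 .
\]
The next lemma is a form of Poynting's theorem.

\begin{lemma}\label{lem:poynting}
Let $Y$ be a Lipschitz function of time with values in $E_\mu$, and let $Z=\partial_tY+i\Omega Y$. For every real $h\in C^1(M)$ and almost every $t$,
\[
\Big|\ddt\int_Mh\,e[Y]\Big|\le\int_M|\nabla h|\,e[Y]+C\|h\|_{L^\infty}\|Y\|\big(\|Y\|+\|Z\|\big).
\]
\end{lemma}

\begin{proof}
Let $\beta=-i\curl\Omega^{-1}Y$, so that $e[Y]=|Y|^2+|\beta|^2$. Since $\curl^*\beta=-i(\Omega-\Omega^{-1})Y$, we have
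\[
\partial_tY=\curl^*\beta-i\Omega^{-1}Y+Z,\qquad \partial_t\beta=-\curl Y-i\curl\Omega^{-1}Z .
\]
Formula \eqref{green} with $f=h\beta$ gives
\[
2\re\int_Mh\big(\overline Y\cdot\curl^*\beta-\beta\curl\overline Y\big)=-2\re\int_M\beta\,\overline Y\cdot\curl^*h .
\]
The right-hand side is at most $\int_M|\nabla h|\,e[Y]$ in absolute value. The other terms satisfy the stated bound because $\Omega^{-1}$ and $\curl\Omega^{-1}$ are contractions in $L^2$.
\end{proof}

\subsection{Littlewood--Paley decomposition in the plane}
Let $p_0\in C_c^\infty(\RR^2)$ be radial, equal to $1$ for $|\xi|\le1$ and equal to $0$ for $|\xi|\ge2$. Let $\theta$ range over the four vectors $(\pm1,0)$, $(0,\pm1)$. Using an angular partition of unity, write $p_0(\xi)-p_0(2\xi)=\sum_\theta p_\theta(\xi)$, where $p_\theta$ is smooth and supported in
\[
\mathcal C_\theta=\big\{\xi:\ \tfrac12\le|\xi|\le2,\ \ \xi\cdot\theta\ge\tfrac12|\xi|\big\}.
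\]
Let $P_{\le\lambda}$ and $P_{\lambda,\theta}$ be the Fourier multipliers with symbols $p_0(\xi/\lambda)$ and $p_\theta(\xi/\lambda)$. Then
\[
P_{\le\nu}=P_{\le1}+\sum_\theta\sum_{2\le\lambda\le\nu}P_{\lambda,\theta}.
\]

\begin{lemma}\label{lem:comm}
Let $G$ be a bounded Lipschitz matrix field on $\RR^2$. Suppose that $u\in L^\infty_tH^1$ and $f\in L^\infty_tL^{4/3}$ satisfy
\begin{equation}\label{flat}
i\partial_tu+\Div(G\nabla u)=f .
\end{equation}
If $P$ is $P_{\le\lambda}$ or $P_{\lambda,\theta}$, then, for almost every $t$ and with an absolute constant $C$,
\[
\big\|i\partial_tPu+\Div(G\nabla Pu)\big\|\le\|Pf\|+C\|\nabla G\|_{L^\infty}\|\nabla u\| .
\]
\end{lemma}

\begin{proof}
The function on the left equals $Pf+\Div([G,P]\nabla u)$. If $\mathcal K$ is the convolution kernel of $P$, then $[G,P]$ has kernel $\mathcal K(x-x')(G(x)-G(x'))$. The gradient of this kernel in $x$ is bounded by
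\[
C\|\nabla G\|_{L^\infty}\big(|x-x'||\nabla\mathcal K(x-x')|+|\mathcal K(x-x')|\big).
\]
The $L^1$ norm of this function of $x-x'$ does not depend on $\lambda$, so Young's inequality applies.
\end{proof}

\subsection{Localization of the wave functions}\label{sec:charts}
Write the first equation of \eqref{MS} as $i\partial_t\psi_j+\Delta\psi_j=F_j$, where
\begin{equation}\label{F}
F_j=2i(\bA_j\cdot\nabla)\psi_j-(\curl A_j)\Gamma\psi_j+\big(i\Div A^{\mathrm e}+|\bA_j|^2+\phi_j+U+\kappa|\psi_j|^2\big)\psi_j .
\end{equation}
The last term is bounded in $L^2$. Each of the first two is the product of an $H^1$ function and an $L^2$ function. By \eqref{sob},
\begin{equation}\label{Fbound}
\|F_j\|_{L^r}\lesssim\sqrt p,\qquad \frac1r=\frac12+\frac1p,\quad 2\le p<\infty .
\end{equation}

Let $\ee_0\in(0,1/2]$ be the absolute constant of Lemma \ref{lem:flux} below, whose proof does not use this subsection. Near any point of $M$, take geodesic parallel coordinates based on a unit speed curve through that point. At a boundary point, take $\partial M$ as the curve. In these coordinates the metric is diagonal, and it equals the identity at the origin. We can therefore cover $M$ by finitely many small charts $\mathcal O_\alpha$ in which $g$ is diagonal and $\|g^{-1}-I\|_{\mathrm{op}}\le\ee_0$. Each chart is a disc, or a half disc in $\{x_2\ge0\}$ with $\partial M$ given by $x_2=0$.

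Let $(\chi_\alpha)$ be a smooth partition of unity subordinate to this cover. Choose $\eta_\alpha\in C_c^\infty(\mathcal O_\alpha)$ with $0\le\eta_\alpha\le1$ and $\eta_\alpha=1$ near the support of $\chi_\alpha$. These functions need not vanish on $\partial M$. In coordinates, put
\[
u^\alpha=\chi_\alpha\Psi,\qquad G_\alpha=I+\eta_\alpha(g^{-1}-I),
\]
extended outside the chart by $0$ and by $I$. For a boundary chart, extend $u^\alpha$ oddly and $G_\alpha$ evenly across $x_2=0$. Then $G_\alpha$ is Lipschitz on $\RR^2$, $\|G_\alpha-I\|_{\mathrm{op}}\le\ee_0$ and $\|u^\alpha\|_{H^1}\lesssim1$.

The function $u^\alpha$ solves \eqref{flat} on all of $\RR^2$, with $G=G_\alpha$. The source $f^\alpha$ is $\chi_\alpha(F_1+F_2)$ plus a first order operator with bounded, compactly supported coefficients applied to $\Psi$, and it is extended in the same way as $u^\alpha$. To see this for a boundary chart, note that all three terms of \eqref{flat} are odd in $x_2$, because $G_\alpha$ is diagonal and even. It is thus enough to use odd test functions. Their restrictions to the half plane belong to $H_0^1$, where the equation is known to hold.

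Bernstein's inequality and \eqref{Fbound} give $\|P_{\le\nu}f^\alpha\|\lesssim\sqrt p\,\nu^{2/p}$, uniformly in $p$. Taking $p=2+\log\nu$ and using Plancherel's theorem, we find
\begin{equation}\label{flog}
\|P_{\le\nu}f^\alpha\|^2\lesssim1+\log\nu,\qquad \sum_{2\le\lambda\le\Lambda}\|P_{\lambda,\theta}f^\alpha\|^2\lesssim\|P_{\le2\Lambda}f^\alpha\|^2\lesssim N .
\end{equation}

Finally, we define regularizations of $\Psi=\sum_\alpha\eta_\alpha u^\alpha$ by
\[
\Psi^\nu=\sum_\alpha\eta_\alpha P_{\le\nu}u^\alpha .
\]
They are smooth on $M$ and Lipschitz in time. They vanish on $\partial M$, since $P_{\le\nu}$ preserves oddness. By the Sobolev and Bernstein inequalities,
\begin{equation}\label{Psinu}
\|\Psi^\nu\|_{H^1}\lesssim1,\qquad \|\Psi-\Psi^\nu\|_{L^4}\lesssim\nu^{-1/2},\qquad \|\Psi^\nu\|_{W^{1,8/3}}\lesssim\nu^{1/4}.
\end{equation}

\section{A Bilinear Estimate}\label{sec:bil}

\subsection{Crossing a slowly moving density}
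For a function $u$ on $\RR^2$, $\lambda\ge2$ and $w=P_{\lambda,\theta}u$, define
\[
d_{\lambda,\theta}=\lambda^2|w|^2+|\nabla w|^2+\lambda^{-2}|\nabla^2w|^2,\qquad
\tau_{\lambda,\theta}(y)=\int_{x\cdot\theta=y}d_{\lambda,\theta}+\lambda^{-1}\sup_{x\cdot\theta=y}d_{\lambda,\theta}.
\]
The integral is taken with respect to length on the line $\{x\cdot\theta=y\}$. We estimate these traces against any density that moves at bounded speed.

\begin{lemma}\label{lem:flux}
There is an absolute constant $\ee_0\in(0,1/2]$ with the following property. Let $G$ be a real, symmetric, time independent Lipschitz matrix field with $\|G-I\|_{\mathrm{op}}\le\ee_0$. Let $u\in L^\infty(0,t;H^1)$ solve \eqref{flat} with $f\in L^\infty(0,t;L^{4/3})$. Let $m:[0,t]\to L^1(\RR)$ be nonnegative and Lipschitz. Suppose that there is a nonnegative $\sigma\in L^1(0,t)$ such that, for every $h\in C_b^1(\RR)$,
\begin{equation}\label{speed}
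\Big|\frac{\mathrm d}{\mathrm ds}\int_\RR hm\dd y\Big|\le2\int_\RR|h'|m\dd y+\sigma(s)\|h\|_{L^\infty}\qquad\text{for a.e. }s .
\end{equation}
Then, for all $\lambda\ge2$ and all $\theta$,
\begin{equation}\label{flux}
\begin{aligned}
\int_0^t\!\!\int_\RR m\,\tau_{\lambda,\theta}\dd y\dd s&\le C\int_0^t\|m\|_{L^1}\|\nabla P_{\lambda,\theta}u\|\big(1+\|P_{\lambda,\theta}f\|\big)\dd s\\
&\quad+\frac C\lambda\Big(\sup_{[0,t]}\|m\|_{L^1}+\int_0^t\sigma\dd s\Big).
\end{aligned}
\end{equation}
The constant $C$ depends only on upper bounds for $\|\nabla G\|_{L^\infty}$ and $\|u\|_{L^\infty H^1}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a smooth weight.} Let $w=P_{\lambda,\theta}u$ and $\ell=c_0\lambda$, where the absolute constant $c_0\in(0,1]$ is fixed in Step 2. Put
\[
k(y)=\frac{\ell}{\pi(1+\ell^2y^2)},\qquad W(s,\cdot)=k*m(s,\cdot),\qquad \omega(s,y)=\int_{-\infty}^yW(s,y')\dd y' .
\]
We also regard $W$ and $\omega$ as functions on $\RR^2$ through $y=x\cdot\theta$, and write $\|w\|_W^2=\int W|w|^2\dd x$. Applying \eqref{speed} to $h(y')=\int_{-\infty}^{y-y'}k$ gives
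\begin{equation}\label{omega}
0\le\omega\le\|m\|_{L^1},\qquad \nabla\omega=W\theta,\qquad |\partial_s\omega|\le2W+\sigma\quad\text{a.e.}
\end{equation}

The function $w$ is reproduced by convolution with a Schwartz kernel at scale $1/\lambda$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{repro}
d_{\lambda,\theta}(x)\le C\lambda^4\int_{\RR^2}(1+\lambda|x-x'|)^{-6}|w(x')|^2\dd x' .
\end{equation}
Integrating along a line, or taking the supremum over it, we obtain
\[
\tau_{\lambda,\theta}(y)\le Cc_0^{-1}\lambda^2\int_{\RR^2}k(y-x'\cdot\theta)|w(x')|^2\dd x',
\]
and therefore
\begin{equation}\label{reduce}
\int_\RR m\,\tau_{\lambda,\theta}\dd y\le Cc_0^{-1}\lambda^2\|w\|_W^2 .
\end{equation}
Recall that $\lambda\|w\|\le2\|\nabla w\|\le C$. If $\lambda<32$, then $W\le C\|m\|_{L^1}$, and \eqref{flux} follows at once. We assume from now on that $\lambda\ge32$.

\emph{Step 2: positivity of the flux.} We claim that, for suitable $c_0$ and $\ee_0$,
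\begin{equation}\label{garding}
2\im\int_{\RR^2}W\,w^*\,\theta\cdot G\nabla w\dd x\ge\frac\lambda8\|w\|_W^2 .
\end{equation}
We may suppose that $m(s)\ne0$, so that $W>0$. The inequalities $|k'|\le\ell k$ and $k(y+r)\le2(1+\ell^2r^2)k(y)$ are inherited by $W$. Hence
\begin{align*}
W(x)&\le2\big(1+\lambda^2|x-x'|^2\big)W(x'),\\
|W(x)-W(x')|&\le2c_0\lambda|x-x'|\big(1+\lambda^2|x-x'|^2\big)\sqrt{W(x)W(x')} .
\end{align*}
On $\mathcal C_\theta$ we have $\xi\cdot\theta\ge1/4$. Choose a real $q\in C_c^\infty(\RR^2)$ with $q(\xi)^2=\xi\cdot\theta-1/8$ on $\mathcal C_\theta$, and let $L$ be the self-adjoint multiplier with symbol $q(\xi/\lambda)$. The first inequality for $W$ together with \eqref{repro}, and the second together with Young's inequality, give
\[
\|\nabla w\|_W\le C_1\lambda\|w\|_W,\qquad \big\|W^{-1/2}[L,W]w\big\|\le C_1c_0\|w\|_W .
\]
Here $C_1$ is absolute and independent of $c_0$. Since $-i\theta\cdot\nabla w=\frac\lambda8w+\lambda L^2w$,
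\begin{align*}
\im\int W\,w^*\,\theta\cdot\nabla w\dd x&=\frac\lambda8\|w\|_W^2+\lambda\|Lw\|_W^2+\lambda\re\int([L,W]w)^*Lw\dd x\\
&\ge\Big(\frac18-\frac{C_1^2c_0^2}4\Big)\lambda\|w\|_W^2 .
\end{align*}
Inserting $G$ changes the left-hand side by at most $C_1\ee_0\lambda\|w\|_W^2$. We obtain \eqref{garding} by choosing $c_0$ and $\ee_0$ with $C_1^2c_0^2/4+C_1\ee_0\le1/16$.

\emph{Step 3: conservation of charge.} By Lemma \ref{lem:comm}, $i\partial_sw+\Div(G\nabla w)=\tilde f$ with $\|\tilde f\|\le\|P_{\lambda,\theta}f\|+C$. In particular $w$ is Lipschitz in time with values in $L^2$. Using \eqref{omega} and \eqref{garding}, we compute
\begin{align*}
\frac{\mathrm d}{\mathrm ds}\int\omega|w|^2\dd x&=\int\partial_s\omega\,|w|^2\dd x+2\im\int W\,w^*\,\theta\cdot G\nabla w\dd x+2\im\int\omega\,w^*\tilde f\dd x\\
&\ge\Big(\frac\lambda8-2\Big)\|w\|_W^2-\sigma\|w\|^2-2\|m\|_{L^1}\|w\|\|\tilde f\| .
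\end{align*}
Since $\lambda/8-2\ge\lambda/16$, integration in time gives
\[
\frac\lambda{16}\int_0^t\|w\|_W^2\dd s\le\Big(\sup_{[0,t]}\|m\|_{L^1}+\int_0^t\sigma\dd s\Big)\sup_{[0,t]}\|w\|^2+2\int_0^t\|m\|_{L^1}\|w\|\|\tilde f\|\dd s .
\]
Multiply by $\lambda$, and use $\lambda\|w\|\le2\|\nabla w\|\le C$ and \eqref{reduce}. This proves \eqref{flux}.
\end{proof}

\subsection{The product of a wave and a wave function}
For $\mu\le\nu$, define on $M$
\[
\cN_{\mu,\nu}=|\nabla\Psi^\nu|+\mu|\Psi^\nu-\Psi^\mu|+\mu^{-1}\big(|\Delta\Psi^\mu|+|\partial_t\Psi^\mu|\big).
\]
Only the first term is needed when $\Gamma=0$. We write $\|\cdot\|_{L^2_{t,x}}$ for the norm of $L^2((0,t)\times M)$.

\begin{prop}\label{prop:bil}
Let $0<t\le\min\{T,1\}$ and $1\le\mu\le\nu\le\Lambda$. Let $Y:[0,t]\to E_\mu$ be Lipschitz, and let $K$ be a constant such that
\begin{equation}\label{K}
\mu^{1/2}\|Y\|+\mu^{-1/4}\|\partial_sY+i\Omega Y\|\le K\qquad\text{a.e. on }(0,t).
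\end{equation}
Then
\begin{equation}\label{bil}
\big\|e[Y]^{1/2}\cN_{\mu,\nu}\big\|_{L^2_{t,x}}\lesssim N^{1/4}\mu^{1/2}\|Y\|_{L^2_{t,x}}+\mu^{-1/10}K .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: reduction to one chart.} Let $d^\alpha_{\lambda,\theta}$ be the density associated with $u^\alpha$, and set
\[
\tilde w^\alpha_\theta=\sum_{\mu<\lambda\le\nu}P_{\lambda,\theta}u^\alpha .
\]
We claim that
\begin{equation}\label{pointwise}
\cN_{\mu,\nu}\lesssim\sum_{\alpha,\theta}\eta_\alpha\Big(\sum_{2\le\lambda\le\mu}(d^\alpha_{\lambda,\theta})^{1/2}+|\nabla\tilde w^\alpha_\theta|+\mu|\tilde w^\alpha_\theta|\Big)+r_1+r_2,
\end{equation}
where $\|r_1\|_{L^8}\lesssim1$ and $\|r_2\|\lesssim\mu^{-3/4}$ at almost every time.

Indeed, we put into $r_1$ all spatial derivatives of $P_{\le1}u^\alpha$, and the terms $\nabla\eta_\alpha\,P_{\le\nu}u^\alpha$ of $\nabla\Psi^\nu$. By Lemma \ref{lem:comm} and \eqref{flog}, both $|\Delta\Psi^\mu|$ and $|\partial_t\Psi^\mu|$ are bounded by $C\sum_\alpha\eta_\alpha|\nabla^2P_{\le\mu}u^\alpha|$ plus a function of $L^2$ norm $O((1+\log\mu)^{1/2})$. That function, divided by $\mu$, is $r_2$. The remaining terms are dominated by the sum in \eqref{pointwise}.

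By \eqref{bern}, the contribution of $r_1+r_2$ at each time is at most
\[
\big\|e[Y]^{1/2}\big\|_{L^{8/3}}\|r_1\|_{L^8}+\big\|e[Y]^{1/2}\big\|_{L^\infty}\|r_2\|\lesssim\mu^{1/4}\|Y\|\le\mu^{-1/4}K .
\]
We now fix $\alpha$ and $\theta$, and drop the index $\alpha$.

\emph{Step 2: the frequencies $\lambda\le\mu$.} Here we use the finite speed of propagation of the field. Let
\[
m(s,y)=\int_{\mathcal O\cap\{x\cdot\theta=y\}}\eta^2e[Y]\sqrt{\det g},\qquad\text{so that}\qquad\int_\RR hm\dd y=\int_M\eta^2h(x\cdot\theta)\,e[Y].
\]
Then $\|m\|_{L^1}\le2\|Y\|^2$. The Riemannian gradient of $\eta^2h(x\cdot\theta)$ is bounded by $2\eta^2|h'(x\cdot\theta)|+C\|h\|_{L^\infty}$. Hence Lemma \ref{lem:poynting} and \eqref{K} give \eqref{speed} with $\sigma\lesssim\mu^{-1/4}K^2$. We use the supremum in the definition of $\tau_{\lambda,\theta}$, and then \eqref{flux} and \eqref{flog}:
\[
\int_0^t\!\!\int_M\eta^2e[Y]\,d_{\lambda,\theta}\le\lambda\int_0^t\!\!\int_\RR m\,\tau_{\lambda,\theta}\lesssim\lambda N^{1/2}\|Y\|_{L^2_{t,x}}^2+\mu^{-1/4}K^2 .
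\]
Taking square roots and summing over $2\le\lambda\le\mu$, we obtain the bound
\[
C\big(N^{1/4}\mu^{1/2}\|Y\|_{L^2_{t,x}}+\mu^{-1/8}(\log\mu)K\big),
\]
which is controlled by the right-hand side of \eqref{bil}.

\emph{Step 3: the frequencies $\lambda>\mu$.} We dominate $\eta^2e[Y]$ by a function of $x\cdot\theta$ with bounded spectrum. Let $\mathcal P$ be $\RR^2$ for an interior chart and $\{x_2\ge0\}$ for a boundary chart. Write $\Upsilon=\eta\,(Y,\curl\Omega^{-1}Y)$ in coordinates, as a smooth compactly supported function on $\mathcal P$. Put
\[
\mathfrak n=\sum_{j=0}^2\mu^{-2j}|\nabla^j\Upsilon|^2 .
\]
By \eqref{bern},
\[
\|\mathfrak n\|_{L^1(\mathcal P)}\lesssim\|Y\|^2,\qquad \|\partial_s\mathfrak n\|_{L^1(\mathcal P)}\lesssim\|Y\|\|\partial_sY\| .
\]
Fix a Schwartz function $\varrho\ge0$ on $\RR$ with $\varrho\ge1$ on $[-1,1]$, whose Fourier transform is supported in $[-1,1]$. This time we take
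\[
m(s,y)=\mu^2\int_{\mathcal P}\varrho\big(\mu(y-x'\cdot\theta)\big)\,\mathfrak n(s,x')\dd x' .
\]
For $x\in\mathcal P$, the square $Q=x+[0,1/\mu]^2$ lies in $\mathcal P$. The rescaled embedding $H^2(Q)\subset L^\infty(Q)$ gives
\[
\eta^2e[Y](x)\lesssim|\Upsilon(x)|^2\lesssim\mu^2\int_Q\mathfrak n\le m(s,x\cdot\theta).
\]
Moreover $\|m\|_{L^1}\lesssim\mu\|Y\|^2\le K^2$, and \eqref{speed} holds with
\[
\sigma=\|\partial_sm\|_{L^1}\lesssim\mu\|Y\|\|\partial_sY\|\lesssim\mu^2\|Y\|^2+\mu^{3/4}K^2 .
\]

The bounded function $x\mapsto m(s,x\cdot\theta)$ has spectrum in $\{|\xi|\le\mu\}$. If $\lambda>\mu$ and $\lambda'\ge8\lambda$, the spectra of $P_{\lambda,\theta}u$ and $P_{\lambda',\theta}u$ are at distance greater than $\mu$. These two functions are therefore orthogonal in $L^2(\RR^2,m(s,x\cdot\theta)\dd x)$, and so are their gradients. Consequently,
\[
\int_M\eta^2e[Y]\big(|\nabla\tilde w_\theta|^2+\mu^2|\tilde w_\theta|^2\big)\lesssim\sum_{\mu<\lambda\le\nu}\int_{\RR^2}m(s,x\cdot\theta)\,d_{\lambda,\theta}\dd x\le\sum_{\mu<\lambda\le\nu}\int_\RR m\,\tau_{\lambda,\theta}\dd y .
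\]
By the Cauchy--Schwarz inequality and \eqref{flog},
\[
\sum_{2\le\lambda\le\Lambda}\|\nabla P_{\lambda,\theta}u\|\big(1+\|P_{\lambda,\theta}f\|\big)\lesssim N^{1/2}.
\]
Since $\sum_{\lambda>\mu}\lambda^{-1}\le\mu^{-1}$, Lemma \ref{lem:flux} yields
\begin{align*}
\int_0^t\!\!\int_M\eta^2e[Y]\big(|\nabla\tilde w_\theta|^2+\mu^2|\tilde w_\theta|^2\big)
&\lesssim N^{1/2}\mu\|Y\|_{L^2_{t,x}}^2+\mu^{-1}\big(\mu^2\|Y\|_{L^2_{t,x}}^2+\mu^{3/4}K^2\big)\\
&\lesssim N^{1/2}\mu\|Y\|_{L^2_{t,x}}^2+\mu^{-1/4}K^2 .
\end{align*}
Together with Steps 1 and 2, this proves \eqref{bil}.
\end{proof}

\subsection{Application to the difference of the fields}
For real $X\in E_\mu$, formula \eqref{dJ} and the inequalities \eqref{bern} give
\[
|\langle\delta\cJ,X\rangle|\lesssim\big(\|v\|+\|a\|\big)\|X\|_{L^\infty}+\|v\|\|\Psi\|_{L^8}\|\curl X\|_{L^{8/3}}\lesssim\mu^{5/4}\Phi^{1/2}\|X\| .
\]
It follows from \eqref{zeq} that $z_\mu$ is Lipschitz in time and that
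\begin{equation}\label{zmu}
\mu^{1/2}\|z_\mu\|+\mu^{-1/4}\|\partial_tz_\mu+i\Omega z_\mu\|\lesssim\Phi^{1/2}.
\end{equation}
Define
\[
\mathbf e_\mu=e[z_\mu]+e[\mu^{-1}\Omega z_\mu]+e[\mu\Omega^{-1}z_\mu]+e[S\Omega^{-2}z_\mu].
\]

\begin{corollary}\label{cor:bil}
For $\ee\in(0,1)$ and $0\le t\le\min\{T,1\}$,
\[
\sum_{\mu\le\Lambda}\int_0^t\!\!\int_M|v|\,\mathbf e_\mu^{1/2}\big(\cN_{\mu,\mu}+\cN_{\mu,\Lambda}\big)\le\ee\Phi_*(t)+C_\ee N^{3/4}\int_0^t\Phi\dd s .
\]
\end{corollary}

\begin{proof}
The operators $\mu^{-1}\Omega$, $\mu\Omega^{-1}$ and $S\Omega^{-2}$ commute with $\Omega$ and have norm at most $2$ on $E_\mu$. By \eqref{zmu}, each of the four fields in the definition of $\mathbf e_\mu$ satisfies \eqref{K} with $K=C\Phi_*(t)^{1/2}$. There are $N+1$ values of $\mu$, and $\sum_\mu\mu\|z_\mu\|^2\le\Phi$. Proposition \ref{prop:bil} therefore bounds the sum by
\begin{align*}
&C\|v\|_{L^2_{t,x}}\sum_{\mu\le\Lambda}\Big(N^{1/4}\mu^{1/2}\|z_\mu\|_{L^2_{t,x}}+\mu^{-1/10}\Phi_*(t)^{1/2}\Big)\\
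&\qquad\lesssim N^{3/4}\int_0^t\Phi\dd s+\Phi_*(t)^{1/2}\Big(\int_0^t\Phi\dd s\Big)^{1/2}.
\end{align*}
Young's inequality finishes the proof.
\end{proof}

\section{Estimate of $\cT_1$}\label{sec:T1}

We now prove Proposition \ref{prop:main}, beginning with the terms \eqref{T1}. They can be estimated at a fixed time.

\begin{proof}[Proof of \eqref{estT1}]
Since $|\psi_1|^2-|\psi_2|^2=\re(v^*\Psi)$ and $L^{4/3}\subset H^{-1}$, the Poisson equation gives
\begin{equation}\label{dphi}
\|\phi_1-\phi_2\|_{H^1}\lesssim\|v^*\Psi\|_{L^{4/3}}\lesssim\|v\| .
\end{equation}
The functions $\psi_j$ and $\bA_j$ are bounded in $L^8$. By \eqref{L4}, \eqref{dphi} and H\"older's inequality,
\[
|\cT_1|\le C\Phi+\kappa\int_M|\Psi|^2|v|^2 .
\]
For the last integral we use \eqref{sob} and interpolation:
\[
\int_M|\Psi|^2|v|^2\le\|\Psi\|_{L^{2N}}^2\|v\|^{2-4/N}\|v\|_{L^4}^{4/N}\lesssim N\Phi^{1-2/N}.
\]
Treating the cases $\Phi\ge2^{-N}$ and $\Phi<2^{-N}$ separately, we see that $\Phi^{1-2/N}\le4(\Phi+2^{-N})$. Since $N2^{-N}\lesssim2^{-N/2}$, the estimate follows.
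\end{proof}

\section{Estimate of $\cT_2$}\label{sec:T2}

The two terms in \eqref{T2} have the form \eqref{model}, and we treat them together.

\begin{proof}[Proof of \eqref{estT2}]
Let $X$ be $a$ or $b$. Since $\Div X_{\le\Lambda}=0$ and $v\in H_0^1$, an integration by parts gives
\begin{align*}
\int_Mv^*(X\cdot\nabla)\Psi&=\int_Mv^*(X_{>\Lambda}\cdot\nabla)\Psi-\int_M\big((X_{\le\Lambda}\cdot\nabla)v\big)^*(\Psi-\Psi^\Lambda)\\
&\quad+\sum_{\mu\le\Lambda}\int_Mv^*(X_\mu\cdot\nabla)\Psi^\Lambda .
\end{align*}
Both $v$ and $X$ are bounded in $H^1$. By \eqref{tailX} and \eqref{Psinu}, the first two terms on the right are bounded by
\[
\|v\|_{L^4}\|X_{>\Lambda}\|_{L^4}\|\nabla\Psi\|+\|X_{\le\Lambda}\|_{L^4}\|\nabla v\|\|\Psi-\Psi^\Lambda\|_{L^4}\lesssim2^{-N/2}.
\]
The field $X_\mu$ is the real or the imaginary part of $z_\mu$, so $|X_\mu|\le\mathbf e_\mu^{1/2}$. Also $|\nabla\Psi^\Lambda|\le\cN_{\mu,\Lambda}$. The time integral of the last sum is therefore controlled by Corollary \ref{cor:bil}. After renaming $\ee$, we obtain \eqref{estT2}.
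\end{proof}

\section{Estimate of $\cT_3$}\label{sec:T3}

In the spin terms \eqref{T3} the derivative falls on the field. This is unfavourable when the frequency $\mu$ of the field exceeds that of $\Psi$. In that case, however, the relevant part of $v$ oscillates in time at the rate $\mu^2$, and we exploit this by integrating by parts in time. We need the following bound for the difference of the source terms \eqref{F}.

\begin{lemma}\label{lem:dF}
For every smooth $\Xi:M\to\CC^n$ vanishing on $\partial M$,
\[
\Big|\int_M(F_1-F_2)^*\,\Xi\Big|\lesssim\Phi^{1/2}\|\Xi\|_{W^{1,5/2}} .
\]
\end{lemma}

\begin{proof}
Write $F_1-F_2=2i(\bA_1\cdot\nabla)v-(\curl a)\Gamma\psi_2+F'$. Each term of $F'$ is the product of $v$, $a$ or $\phi_1-\phi_2$ with a function bounded in $L^2$. Hence $\|F'\|_{L^1}\lesssim\Phi^{1/2}$, and we pair $F'$ with $\Xi\in L^\infty$. In the other two terms we integrate by parts, using $\Div\bA_1=\Div A^{\mathrm e}$ and \eqref{green}:
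\begin{align*}
\Big|\int_M\big((\bA_1\cdot\nabla)v\big)^*\Xi\Big|&\lesssim\|v\|\big(\|\bA_1\|_{L^{10}}\|\nabla\Xi\|_{L^{5/2}}+\|\Xi\|\big),\\
\Big|\int_M(\curl a)\,\psi_2^*\Gamma\Xi\Big|&\le\|a\|_{L^4}\|\nabla(\psi_2^*\Gamma\Xi)\|_{L^{4/3}}\lesssim\|a\|_{L^4}\|\Xi\|_{H^1}.
\end{align*}
The lemma follows from \eqref{L4}.
\end{proof}

\begin{proof}[Proof of \eqref{estT3}]
Let $X$ be $a$ or $b$, and set $\zeta_\mu=\curl\Omega^{-2}X_\mu$. Then $\curl^*\zeta_\mu=S\Omega^{-2}X_\mu$. This identity and the definition of $\mathbf e_\mu$ give
\begin{equation}\label{zeta}
(1-\Delta)\zeta_\mu=\curl X_\mu,\qquad \mu^{-1}|\curl X_\mu|+|\nabla\zeta_\mu|+\mu|\zeta_\mu|\le3\,\mathbf e_\mu^{1/2}.
\end{equation}

\emph{Step 1: splitting.} We write
\begin{align*}
\int_M(\curl X)v^*\Gamma\Psi&=\int_M(\curl X_{>\Lambda})v^*\Gamma\Psi+\int_M(\curl X_{\le\Lambda})v^*\Gamma(\Psi-\Psi^\Lambda)\\
&\quad+\sum_{\mu\le\Lambda}\int_M(\curl X_\mu)v^*\Gamma(\Psi^\Lambda-\Psi^\mu)+\sum_{\mu\le\Lambda}\mathcal I_\mu,
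\end{align*}
where $\mathcal I_\mu=\int_M(\curl X_\mu)v^*\Gamma\Psi^\mu$. By \eqref{green}, \eqref{tailX} and \eqref{Psinu}, the first two terms are bounded by
\[
\|X_{>\Lambda}\|_{L^4}\|\nabla(v^*\Gamma\Psi)\|_{L^{4/3}}+\|\curl X_{\le\Lambda}\|\|v\|_{L^4}\|\Psi-\Psi^\Lambda\|_{L^4}\lesssim2^{-N/2}.
\]
By \eqref{zeta}, the integrands in the third term are at most $3|v|\,\mathbf e_\mu^{1/2}\cN_{\mu,\Lambda}$, so Corollary \ref{cor:bil} applies to it.

Let $\mu_0$ be a dyadic number, to be chosen independently of $N$. By \eqref{bern},
\begin{equation}\label{lowmu}
\sum_{\mu<\mu_0}|\mathcal I_\mu|\lesssim\sum_{\mu<\mu_0}\|\curl X_\mu\|_{L^4}\|v\|\lesssim\mu_0\Phi .
\end{equation}

\emph{Step 2: the normal form.} For $\mu_0\le\mu\le\Lambda$, put $\Xi_\mu=\zeta_\mu\Gamma\Psi^\mu$. This function is smooth in space, is Lipschitz in time, and vanishes on $\partial M$. By \eqref{zeta},
\[
(\curl X_\mu)\Gamma\Psi^\mu=\Xi_\mu-\Delta\Xi_\mu+\Gamma\big(2\nabla\zeta_\mu\cdot\nabla\Psi^\mu+\zeta_\mu\Delta\Psi^\mu\big).
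\]
Testing the equation $i\partial_tv+\Delta v=F_1-F_2$ with $\Xi_\mu$ gives
\[
-\int_Mv^*\Delta\Xi_\mu=-i\ddt\int_Mv^*\Xi_\mu+i\int_Mv^*\partial_t\Xi_\mu-\int_M(F_1-F_2)^*\Xi_\mu .
\]
Combining the two identities, we arrive at
\begin{equation}\label{nf}
\mathcal I_\mu=-i\ddt\int_Mv^*\Xi_\mu+\mathcal I_\mu'+\mathcal I_\mu'',
\end{equation}
where
\begin{align*}
\mathcal I_\mu'&=\int_Mv^*\Gamma\big(2\nabla\zeta_\mu\cdot\nabla\Psi^\mu+\zeta_\mu\Delta\Psi^\mu+i\zeta_\mu\partial_t\Psi^\mu\big),\\
\mathcal I_\mu''&=\int_M\big(v^*\Xi_\mu-(F_1-F_2)^*\Xi_\mu+i(\partial_t\zeta_\mu)\,v^*\Gamma\Psi^\mu\big).
\end{align*}

\emph{Step 3: the terms in \eqref{nf}.} By \eqref{zeta},
\[
|\mathcal I_\mu'|\lesssim\int_M|v|\,\mathbf e_\mu^{1/2}\cN_{\mu,\mu},
\]
so the sum of these terms is covered by Corollary \ref{cor:bil}.

Next, \eqref{zmu} gives $\|\partial_tz_\mu\|\lesssim\mu^{1/2}\Phi^{1/2}$. It follows from \eqref{bern} that
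\[
\|\zeta_\mu\|_{L^\infty}\lesssim\mu^{-1/2}\Phi^{1/2},\qquad \|\nabla\zeta_\mu\|_{L^{8/3}}+\|\partial_t\zeta_\mu\|_{L^{8/3}}\lesssim\mu^{-1/4}\Phi^{1/2}.
\]
With \eqref{Psinu} we deduce
\[
\|\Xi_\mu\|_{W^{1,5/2}}\lesssim\|\nabla\zeta_\mu\|_{L^{8/3}}\|\Psi^\mu\|_{L^{40}}+\|\zeta_\mu\|_{L^\infty}\|\Psi^\mu\|_{W^{1,8/3}}\lesssim\mu^{-1/4}\Phi^{1/2}.
\]
These bounds, Lemma \ref{lem:dF} and $\|\Psi^\mu\|_{L^8}\lesssim1$ imply
\[
|\mathcal I_\mu''|+\Big|\int_Mv^*\Xi_\mu\Big|\lesssim\mu^{-1/4}\Phi .
\]

We integrate \eqref{nf} over $(0,t)$, sum over $\mu_0\le\mu\le\Lambda$, and add the terms of Step 1. For every $\ee'\in(0,1)$ we obtain
\[
\Big|\int_0^t\cT_3\dd s\Big|\le C\big(\ee'+\mu_0^{-1/4}\big)\Phi_*(t)+\big(C_{\ee'}N^{3/4}+C\mu_0\big)\int_0^t\Phi\dd s+C2^{-N/2}.
\]
Choose $\ee'$ and $\mu_0$ so that $C(\ee'+\mu_0^{-1/4})\le\ee$. This proves \eqref{estT3} and completes the proof of Proposition \ref{prop:main}.
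\end{proof}

\appendix

\section{Derivation of the identity \eqref{identity}}\label{app:id}

Subtracting the equations \eqref{weakA} for the two solutions gives $\partial_t^2a+\Omega^2a=a+\delta\cJ$ in $\VV'$. Since $\partial_ta=\Omega b$, this is \eqref{zeq}. For $X\in\VV$, an integration by parts with $\Div X=0$ yields
\begin{align*}
\im\int_M\big(\psi_1^*(X\cdot\nabla)\psi_1-\psi_2^*(X\cdot\nabla)\psi_2\big)&=\im\int_M\big(v^*(X\cdot\nabla)\psi_1-((X\cdot\nabla)\psi_2)^*v\big)\\
&=\im\int_Mv^*(X\cdot\nabla)\Psi .
\end{align*}
We also have
\[
\psi_1^*\Gamma\psi_1-\psi_2^*\Gamma\psi_2=\re(v^*\Gamma\Psi),\qquad \bA_1|\psi_1|^2-\bA_2|\psi_2|^2=a|\psi_1|^2+\bA_2\re(v^*\Psi).
\]
These identities give \eqref{dJ}. Both $\Omega z$ and $\partial_tz$ are bounded in $L^2$. Hence $\|\Omega^{1/2}z\|^2$ is Lipschitz in time, and
\begin{equation}\label{idwave}
\ddt\|\Omega^{1/2}z\|^2=2\re\int_M\overline{\Omega z}\cdot\partial_tz=2\int_Ma\cdot b+2\langle\delta\cJ,b\rangle .
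\end{equation}

Now write the Schr\"odinger equations as $i\partial_t\psi_j=H_j\psi_j$, where
\[
H_j=-D_{A_j}^2-(\curl A_j)\Gamma+\phi_j+U+\kappa|\psi_j|^2 .
\]
The operators $H_j:H_0^1\to H^{-1}$ are bounded and symmetric, and
\begin{gather*}
i\partial_tv=\tfrac12(H_1+H_2)v+\tfrac12(H_1-H_2)\Psi,\\
H_1-H_2=2i\,a\cdot\nabla+a\cdot(\bA_1+\bA_2)-(\curl a)\Gamma+\phi_1-\phi_2+\kappa\re(v^*\Psi).
\end{gather*}
Since $v\in L^\infty H_0^1$ and $\partial_tv\in L^\infty H^{-1}$, the function $\|v\|^2$ is Lipschitz with derivative $2\re\langle\partial_tv,v\rangle$. The term containing $H_1+H_2$ drops out by symmetry, and so
\[
\ddt\|v\|^2=\im\int_Mv^*(H_1-H_2)\Psi .
\]
Adding \eqref{idwave} and using \eqref{dJ} with $X=b$, we obtain \eqref{identity}.

\section{Proof of Theorem \ref{thm:exist}}\label{app:exist}

\emph{Approximation.} Let $\Pi_j$ be the projection, componentwise, onto the first $j$ eigenfunctions of $-\Delta$ in $H_0^1$. Let $\Pi_j'$ be the projection onto the first $j$ eigenfields of $S$. Denote by $H(\psi,A)\psi$ the right-hand side of the first equation of \eqref{MS}. On the ranges of the two projections, solve the ordinary differential equations
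\[
i\partial_t\psi=\Pi_jH(\psi,A)\psi,\qquad \partial_t^2A+SA=\Pi_j'\cJ(\psi,A),
\]
with the projected initial data. These data converge to $\cU_0$ in $\cX$. The charge is conserved because $H(\psi,A)$ is symmetric. The energy is conserved because
\[
\ddt\cE=2\re\langle H(\psi,A)\psi,\partial_t\psi\rangle+\langle\partial_t^2A+SA-\cJ(\psi,A),\partial_tA\rangle=0 .
\]

\emph{A priori bounds.} Let $\varphi$ be a smooth scalar function supported in the interior of $M$. Let $D_1\varphi$ and $D_2\varphi$ be the components of $D_A\varphi$ in a local oriented orthonormal frame. Then
\[
\curl\im(\overline\varphi D_A\varphi)=2\im(\overline{D_1\varphi}\,D_2\varphi)-(\curl\bA)|\varphi|^2 .
\]
Integration gives $\big|\int_M(\curl\bA)|\varphi|^2\big|\le\|D_A\varphi\|^2$, and this extends to $\varphi\in H_0^1$ by density. Diagonalizing $\Gamma$ and using $\|\Gamma\|_{\mathrm{op}}\le1$, we deduce from \eqref{energy} that
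\[
\cE\ge\tfrac12\|\partial_tA\|^2+\tfrac12\|\curl A\|^2-C\|\psi\|^2 .
\]
Thus $\|\partial_tA\|$ and $\|\curl A\|$ are bounded. Integration in time and \eqref{gaffney} then give $\|A(t)\|_{H^1}\le C(1+|t|)$. Returning to \eqref{energy} and using \eqref{sob}, we find for $|t|\le T$
\[
\|\psi\|_{H^1}^2\le C+C\big(1+\|A\|_{H^1}^2\big)\|\psi\|_{L^4}^2\le C+C_T\|\psi\|_{H^1}.
\]
The approximate solutions are therefore global. They are bounded in $L^\infty(-T,T;\cX)$ in terms of $T$ and an upper bound for $\|\cU_0\|_\cX$.

\emph{Passage to the limit.} The projections are uniformly bounded on $H^{-1}$ and on $\VV'$. Hence $\partial_t\psi$ and $\partial_t^2A$ are uniformly bounded in these spaces on $[-T,T]$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of the approximate solutions converges in $C([-T,T];L^p\times L^p\times\VV')$ for all $T$ and all $p<\infty$. It also converges weakly in $\cX$ at every time. Each nonlinear term contains at most one differentiated factor, so the limit is a global weak solution with data $\cU_0$. The conservation of charge and the bound in $\cX$ pass to the limit. By \eqref{split}, $\cE$ is continuous and weakly lower semicontinuous on $\cX$, which gives $\cE(\cU(t))\le\cE(\cU_0)$ for every $t$. \hfill$\square$

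\end{document}
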